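\documentclass{amsart}
\usepackage{amsfonts, amsbsy, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\x}{\mathtt x}
\newcommand{\y}{\mathtt y}
\newcommand{\z}{\mathtt z}

\begin{document}

\title[A Type of Permutation Trinomials]{A Short Determination of a Type of Permutation Trinomials over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
X. Hou found all $a,b\in\F_{q^2}$ for which $a\x+b\x^q+\x^{2q-1}$ permutes $\F_{q^2}$. We give a short, self-contained proof of his result. One argument covers all prime powers $q$, and both directions rest on a single polynomial identity that is checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

By a {\em permutation polynomial} (PP) of the finite field $\F_q$ one means an element of $\F_q[\x]$ whose evaluation map $\F_q\to\F_q$ is bijective. Hou classified the PPs of $\F_{q^2}$ that have the form $f=a\x+b\x^q+\x^{2q-1}$, first for $a,b\in\F_q$ \cite{Hou-I} and then for arbitrary $a,b\in\F_{q^2}$ \cite{Hou-II}. His proof treats odd and even $q$ separately. It uses several power sums of $f$, binomial sum identities from earlier papers, discriminants factored by computer, and a $2$-adic lifting. As reported in \cite{Hou-II}, Zieve independently obtained the sufficiency part by means of linear fractional functions.

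Later work provides a second route. By \cite{Zie13}, the question is whether a certain rational function of degree at most $3$ permutes the $(q+1)$st roots of unity, or, after a change of variables, the projective line over $\F_q$. The permutation rational functions of degree $3$ were classified up to equivalence by Ferraguti and Micheli \cite{FM}, and there are short proofs of this classification. Those of Ding and Zieve \cite{DZ22} use a consequence of the Weil bound for $q>9$ and a computer check for $q\le 9$. That of Hou \cite{Hou-C} uses a formula of Carlitz to evaluate the first power sum, followed by the second for odd $q$ and the third for even $q$, with adjustments for $q\le 4$. To return to $f$, one must still handle the cases where the degree drops and convert the normal forms into conditions on $a$ and $b$. Ding and Zieve point out this route in \cite{DZ23}, whose main results contain the case of even $q$. Li and Tang \cite{LT} carry out the conversion for a family of quadrinomials that includes $f$, through a case analysis on the degree and the characteristic.

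The purpose of this note is to give a direct proof of the full result of \cite{Hou-II}. It needs no classification, point count or machine computation, and its main argument does not distinguish between characteristics or between small and large fields. Beyond basic facts about finite fields, the only tool is Hensel's lemma for formal power series. In Section~2 we recall Hou's Theorems~A and B and merge them into one criterion, Theorem~C, on the roots of $\x^2+b\x+a$. Section~3 reads off Theorems~A and B from that criterion, and Section~4 proves it. The main point is the identity \eqref{key}. The sufficiency follows from it in a few lines. The necessity follows from it together with the product formula \eqref{prod}, which replaces all power sums but the first.

Several ingredients come from earlier work. Lemma~\ref{L1} is a well-known reduction \cite{PL,Zie09}, and the form \eqref{g} of the reduced map is from \cite{Zie13}. The power sum in step $1^\circ$ of Section~4.3 is, up to sign and conjugation, the one with which \cite{Hou-II} begins; an expression for it through the roots of a quadratic is also implicit in \cite[Lemma~4.1]{Hou-II}. The splitting of the difference quotient of a cubic permutation into two conjugate factors appears in \cite[\S3]{DZ22} and, for odd $q$, in \cite[\S3]{Hou-C}. Finally, it is a familiar device to treat $q$th powers as constants in a local expansion of order less than $q$; see \cite{SV}, and \cite[\S3]{TF} for a recent use with permutation binomials. No result of these papers is assumed below.

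We write $\x,\y,\z$ for indeterminates, $\overline\F_q$ for an algebraic closure of $\F_q$, and $\mu_{q+1}$ for the group $\{u\in\overline\F_q:u^{q+1}=1\}$, which lies in $\F_{q^2}^*$.

\section{Theorems A, B and C}

From now on, $a,b\in\F_{q^2}$ and $f=a\x+b\x^q+\x^{2q-1}$. The following two statements are the main results of \cite{Hou-II}.

\medskip
\noindent{\bf Theorem A.} {\em For odd $q$, the pairs $(a,b)$ for which $f$ permutes $\F_{q^2}$ are exactly those in the following list.
\begin{itemize}
\item[(i)] $a=b=0$ and $q\equiv 1,3\pmod 6$.
\item[(ii)] $b=0$ and $(-a)^{\frac{q+1}2}\in\{-1,3\}$.
\item[(iii)] $ab\ne0$, $a=b^{1-q}$, and $1-\frac{4a}{b^2}$ is a square in $\F_q^*$.
\item[(iv)] $ab(a-b^{1-q})\ne0$, $1-\frac{4a}{b^2}$ is a square in $\F_q^*$, and $b^2-a^2b^{q-1}-3a=0$.
\end{itemize}}

\medskip
\noindent{\bf Theorem B.} {\em For even $q$, the pairs $(a,b)$ for which $f$ permutes $\F_{q^2}$ are exactly those in the following list.
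\begin{itemize}
\item[(i)] $a=b=0$ and $q$ is a power of $4$.
\item[(ii)] $ab\ne0$, $a=b^{1-q}$, and $\mathrm{Tr}_{q/2}(b^{-1-q})=0$.
\item[(iii)] $ab(a-b^{1-q})\ne0$, $\frac a{b^2}\in\F_q$, $\mathrm{Tr}_{q/2}(\frac a{b^2})=0$, and $b^2+a^2b^{q-1}+a=0$.
\end{itemize}}

\medskip
We have $f=\x h(\x^{q-1})$, where
\[
h=\x^2+b\x+a=(\x-r)(\x-s),\qquad r,s\in\overline\F_q.
\]
Apart from the monomial case, the two lists express the same condition on $r$ and $s$.

\medskip
\noindent{\bf Theorem C.} {\em For any prime power $q$ and any $(a,b)\ne(0,0)$, the polynomial $f$ permutes $\F_{q^2}$ if and only if
\begin{equation}\label{C1}
r\ne s,\qquad r^{q-1}=s^{q-1},
\end{equation}
and the common value $\kappa=r^{q-1}=s^{q-1}$ satisfies
\begin{equation}\label{C2}
(\kappa a-1)(b^2-\kappa a^2-3a)=0.
\end{equation}}

Observe that \eqref{C1} forces $r$, $s$, $a$ and $\kappa$ to be nonzero and gives $r/s\in\F_q\setminus\{0,1\}$. In particular, it can hold only if $q\ge3$.

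\section{Proof of Theorems A and B}

Here we deduce both theorems from Theorem~C, which is proved in Section~4.

\subsection{The case $\boldsymbol{ab=0}$}\

\medskip
{\bf Case 1.} Let $a=b=0$. Since $\gcd(2q-1,q^2-1)=\gcd(3,q+1)$, the monomial $f$ is a PP exactly when $q\not\equiv2\pmod3$. This is item (i) of both theorems. (Item (ii) of Theorem~A admits $a=0$ only if $3\mid q$, and then (i) holds as well.)

\medskip
{\bf Case 2.} Let $a=0$ and $b\ne0$. Then \eqref{C1} fails, and neither list contains $(a,b)$.

\medskip
{\bf Case 3.} Let $a\ne0$ and $b=0$. Then $s=-r\ne0$, so \eqref{C1} holds exactly when $q$ is odd. For odd $q$ we have $\kappa=(-a)^{\frac{q-1}2}$, and \eqref{C2} says that $-\kappa a=(-a)^{\frac{q+1}2}$ is $-1$ or $3$. This is item (ii) of Theorem~A.

\subsection{The case $\boldsymbol{ab\ne0}$}\

\medskip
If \eqref{C1} holds, then $b^q=-r^q-s^q=\kappa b$, so $\kappa=b^{q-1}$ and $r/b,\,s/b\in\F_q$. Conversely, if $r/b,\,s/b\in\F_q$, then $r^{q-1}=b^{q-1}=s^{q-1}$. Hence \eqref{C1} says that the roots $r/b$ and $s/b$ of $\x^2+\x+\frac a{b^2}$ are distinct elements of $\F_q$. For odd $q$ this means that $1-\frac{4a}{b^2}$ is a square in $\F_q^*$. For even $q$ it means that $\frac a{b^2}\in\F_q$ and $\mathrm{Tr}_{q/2}(\frac a{b^2})=0$. With $\kappa=b^{q-1}$, condition \eqref{C2} reads
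\[
a=b^{1-q}\qquad\text{or}\qquad b^2-a^2b^{q-1}-3a=0.
\]
When $a=b^{1-q}$, we have $\frac a{b^2}=b^{-1-q}\in\F_q$, and we obtain A(iii) and B(ii). When $a\ne b^{1-q}$, we obtain A(iv) and B(iii). \qed

\section{Proof of Theorem C}

\subsection{Two lemmas}\

\medskip
Put $g=\x h^{q-1}$.

\begin{lem}\label{L1}
The polynomial $f$ permutes $\F_{q^2}$ if and only if $g$ permutes $\mu_{q+1}$. In that case $h$ has no root in $\mu_{q+1}$.
\end{lem}

\begin{proof}
The map $x\mapsto x^{q-1}$ identifies $\F_{q^2}^*/\F_q^*$ with $\mu_{q+1}$. If $h$ has a root in $\mu_{q+1}$, then $f$ has a root in $\F_{q^2}$ besides $0$, and $0\in g(\mu_{q+1})$, so neither map is a permutation. Otherwise, since $f(\epsilon x)=\epsilon f(x)$ for $\epsilon\in\F_q$, the map $f$ sends each coset of $\F_q^*$ in $\F_{q^2}^*$ bijectively onto a coset. The induced map on cosets is $g$, because $f(x)^{q-1}=g(x^{q-1})$.
\end{proof}

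Let
\[
N=\x h=\x^3+b\x^2+a\x,\qquad D=1+b^q\x+a^q\x^2=(1-r^q\x)(1-s^q\x).
\]
For $u\in\mu_{q+1}$ we have $h(u)^q=u^{-2}D(u)$. Thus, if $h$ has no root in $\mu_{q+1}$, then
\begin{equation}\label{g}
g(u)=\frac{D(u)}{N(u)}\in\mu_{q+1}\qquad\text{for all }u\in\mu_{q+1}.
\end{equation}

\begin{lem}\label{L2}
Suppose that \eqref{C1} holds, and put
\[
c=b^2-\kappa a^2-3a,\qquad L(\x,\y)=a+\kappa a\,\x\y-r\x-s\y.
\]
Then
\begin{equation}\label{key}
a\,\frac{N(\x)D(\y)-N(\y)D(\x)}{\x-\y}=L(\x,\y)L(\y,\x)+(\kappa a-1)c\,\x\y.
\end{equation}
\end{lem}

\begin{proof}
Write $S=\x+\y$, $P=\x\y$ and $W=1+\kappa P$. By \eqref{C1},
\[
D=(1-\kappa r\x)(1-\kappa s\x)=1+\kappa b\x+\kappa^2a\x^2.
\]
Taking the three terms of $D$ in turn, we see that the fraction in \eqref{key} equals
\begin{multline*}
(S^2-P+bS+a)+\kappa bP(S+b)+\kappa^2aP(P-a)\\
=aW^2+bWS+S^2+\bigl[\kappa b^2-(\kappa a+1)^2\bigr]P.
\end{multline*}
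Since $r+s=-b$ and $rs=a$, we also have
\begin{align*}
L(\x,\y)L(\y,\x)&=(aW-r\x-s\y)(aW-s\x-r\y)\\
&=a(aW^2+bWS+S^2)+(b^2-4a)P.
\end{align*}
It remains to note that
\[
a\bigl[\kappa b^2-(\kappa a+1)^2\bigr]-(b^2-4a)=(\kappa a-1)\bigl[b^2-a(\kappa a+3)\bigr]=(\kappa a-1)c.\qedhere
\]
\end{proof}

\subsection{Sufficiency}\

\medskip
Suppose that \eqref{C1} and \eqref{C2} hold, and put $\lambda=r/s\in\F_q\setminus\{0,1\}$. By \eqref{C2}, either $\kappa a=1$ or $\kappa a=b^2/a-3=\lambda+\lambda^{-1}-1$. In both cases $\kappa a\in\F_q$.

\medskip
$1^\circ$ The element $r^{q+1}=\kappa r^2=\kappa a\lambda$ equals $\lambda$ or $1+\lambda(\lambda-1)$, so it is not $1$. By symmetry, $s^{q+1}\ne1$. Thus $h$ has no root in $\mu_{q+1}$, and \eqref{g} applies.

\medskip
$2^\circ$ Suppose that $g(u)=g(v)$ for distinct $u,v\in\mu_{q+1}$. By \eqref{g}, \eqref{key} and \eqref{C2}, we have $L(u,v)L(v,u)=0$. Since $a^q=\kappa^2a$ and $\kappa a\in\F_q$,
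\[
L(u,v)^q=\kappa^2a+\frac{\kappa a}{uv}-\frac{\kappa r}u-\frac{\kappa s}v=\frac\kappa{uv}\,L(v,u).
\]
So $L(u,v)$ and $L(v,u)$ both vanish. This is impossible, because
\[
L(v,u)-L(u,v)=(r-s)(u-v)\ne0.
\]
Therefore $g$ permutes $\mu_{q+1}$, and $f$ permutes $\F_{q^2}$ by Lemma~\ref{L1}.

\subsection{Necessity}\

\medskip
Suppose that $(a,b)\ne(0,0)$ and that $f$ permutes $\F_{q^2}$. By Lemma~\ref{L1}, $g$ permutes $\mu_{q+1}$ and $r,s\notin\mu_{q+1}$.

\medskip
$1^\circ$ We first prove \eqref{C1}. The sum $\sum_{u\in\mu_{q+1}}u^i$ is $1$ if $q+1$ divides $i$, and is $0$ otherwise. All terms of $g$ have degree between $1$ and $2q-1$, so $\sum_{u\in\mu_{q+1}}g(u)$ is the coefficient of $\x^q$ in
\[
h^{q-1}=\frac{\x^q-r^q}{\x-r}\cdot\frac{\x^q-s^q}{\x-s}=\sum_{0\le i,j\le q-1}r^is^j\,\x^{2q-2-i-j}.
\]
As $g$ permutes $\mu_{q+1}$, we get
\[
0=\sum_{u\in\mu_{q+1}}g(u)=\sum_{i=0}^{q-2}r^is^{q-2-i}.
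\]
If $r=s$, then $r\ne0$ and the last sum is $-r^{q-2}\ne0$. Hence $r\ne s$, and multiplying by $r-s$ gives $r^{q-1}=s^{q-1}$. This proves \eqref{C1}. In particular, $q\ge3$ and Lemma~\ref{L2} applies.

\medskip
$2^\circ$ We now work in the power series ring $R=\overline\F_q[[\z]]$. Modulo $\z$, the monic cubic $N-\z D\in R[\x]$ has the three simple roots $r$, $s$, $0$. By Hensel's lemma,
\[
N-\z D=(\x-\rho)(\x-\sigma)(\x-\tau),
\]
where $\rho,\sigma,\tau\in R$ have constant terms $r,s,0$, respectively. Set $\x=u$ and multiply over all $u\in\mu_{q+1}$. We have $\prod_u(u-\y)=\y^{q+1}-1$, and $g$ permutes $\mu_{q+1}$, so \eqref{g} yields
\begin{equation}\label{prod}
(\rho^{q+1}-1)(\sigma^{q+1}-1)(\tau^{q+1}-1)=\gamma\prod_{u\in\mu_{q+1}}\bigl(1-g(u)\z\bigr)=\gamma(1-\z^{q+1}),
\end{equation}
where $\gamma=\prod_uN(u)\in\F_{q^2}$. Modulo $\z^q$ we have $\rho^q\equiv r^q=\kappa r$, $\sigma^q\equiv s^q=\kappa s$ and $\tau^q\equiv0$. Hence \eqref{prod} gives
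\[
-\gamma\equiv(\kappa r\rho-1)(\kappa s\sigma-1)=\kappa L(\rho,\sigma)+1-\kappa a\pmod{\z^q}.
\]
Thus $L(\rho,\sigma)$ is congruent to its constant term:
\begin{equation}\label{const}
L(\rho,\sigma)\equiv L(r,s)=a+\kappa a^2-(b^2-2a)=-c\pmod{\z^q}.
\end{equation}

\medskip
$3^\circ$ We finally prove \eqref{C2}. Since $N(\rho)=\z D(\rho)$, $N(\sigma)=\z D(\sigma)$ and $\rho\ne\sigma$, the left side of \eqref{key} vanishes at $(\x,\y)=(\rho,\sigma)$. By \eqref{const},
\[
0\equiv-c\bigl[L(\sigma,\rho)-(\kappa a-1)\rho\sigma\bigr]=-c\,(\rho-r)(\sigma-s)\pmod{\z^q}.
\]
If $c=0$, then \eqref{C2} holds. Otherwise $\z^q$ divides $(\rho-r)(\sigma-s)$, which in turn divides
\[
N(\rho)N(\sigma)=\z^2D(\rho)D(\sigma).
\]
Because $q\ge3$, the constant term of $D(\rho)D(\sigma)$ must vanish, that is,
\[
0=D(r)D(s)=(1-r^{q+1})(1-s^{q+1})(1-\kappa a)^2.
\]
Since $r,s\notin\mu_{q+1}$, we conclude that $\kappa a=1$, and \eqref{C2} holds again. This proves Theorem~C, and with it Theorems~A and B. \qed

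\end{document}
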